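\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\cspan}{\overline{span}}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the refined Agler decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short, self-contained proof of Knese's refined Agler
decomposition on the bidisk. The kernels are written down explicitly
using two orthogonal projections in $L^2$ of a Clark measure. Agler's
theorem is not assumed; it is proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\D \subset \C$ is the open unit disk and $\T$ is its
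boundary. Points of the bidisk $\D^2$ are written $z=(z_1,z_2)$ and
$\zeta=(\zeta_1,\zeta_2)$.

By a theorem of \cite{Ag90}, each holomorphic $f:\D^2\to\D$ has an
\emph{Agler decomposition}
\begin{equation} \label{agler}
1-f(z)\overline{f(\zeta)} = (1-z_1\bar{\zeta}_1)K_1(z,\zeta)
+ (1-z_2\bar{\zeta}_2)K_2(z,\zeta)
\end{equation}
in which the kernels $K_j$ are \emph{positive semi-definite}. This
means that $\sum_{a,b} c_a \bar{c}_b K_j(z^a,z^b)\geq 0$ for any
finitely many points $z^a \in \D^2$ and scalars $c_a$. Knese showed
that a suitable choice of kernels also controls the differences
$f(z)-f(\zeta)$.

\begin{theorem}[\cite{Kn10}] \label{mainthm}
For every holomorphic $f:\D^2\to\D$ there are positive semi-definite
kernels $K_1,K_2$ on $\D^2$ and holomorphic functions $L_1,L_2$ on
$\D^2\times\D^2$ which satisfy \eqref{agler},
\begin{equation} \label{difference}
f(z)-f(\zeta) = (z_1-\zeta_1)L_1(z,\zeta)+(z_2-\zeta_2)L_2(z,\zeta),
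\end{equation}
and
\begin{equation} \label{bound}
|L_j(z,\zeta)|^2 \leq K_j(z,z)K_j(\zeta,\zeta), \qquad j=1,2,
\end{equation}
for all $z,\zeta\in\D^2$.
\end{theorem}

On the diagonal this gives $|\partial f/\partial z_j(z)|\leq K_j(z,z)$,
the estimate behind Knese's treatment of norm preserving extensions and
holomorphic retracts.

The original proof applies the Christoffel-Darboux formula of
\cite{GW04} to rational inner functions. It then reaches general $f$ by
an approximation theorem from \cite{Ru69} and normal families.
Alternatively, one can start from Agler's theorem and build a unitary
transfer function realization of $f$. The realization yields two Agler
decompositions and a formula for $f(z)-f(\zeta)$ (see \cite{BT98} and
\cite{BB12}), and one can then average. That deduction is short, but it
leaves the main difficulty inside Agler's theorem. The proofs of
Agler's theorem known to us use And\^o's inequality and a separation
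argument \cite{Ag90}, scattering systems \cite{BSV05}, \cite{BK16},
model spaces and approximation by inner functions \cite{Bi12}, or
matrix Fej\'er-Riesz factorization and approximation \cite{Kn21}.

The proof below uses none of these tools, and no realization. It needs
only Cauchy's formula, weak-$*$ compactness of measures, and orthogonal
projections. The positive function $\re\frac{1+f}{1-f}$ is represented
by a measure $\mu$ on $\T^2$, and two opposite quadrants of monomials
are orthogonal in $L^2(\mu)$. The projections onto these quadrants
produce two positive operators. Pairing them with Cauchy kernels gives
the $K_j$ if we use the inner product, and the $L_j$ if we use a
bilinear form. Then \eqref{bound} is the Cauchy-Schwarz inequality.

The closest earlier work is \cite{BSV05}, as developed in \cite{Bi12}
and \cite{BK16}. The idea of getting \eqref{agler} from shift-invariant
subspaces attached to quadrants comes from there, and the idea of
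averaging a decomposition with its reflection comes from \cite{Kn10}.
Lemma \ref{measurelem} is classical: the measure goes back to
\cite{KP63}, and \eqref{gram} is the identity behind the Clark
embedding in \cite{Do20}. What we have not seen elsewhere is the use of
the quadrant subspaces of $L^2(\mu)$ for this purpose. In that space
the required orthogonality and invariance can be read off from
monomials, whether or not $f$ is inner.

\section{Proof of Theorem \ref{mainthm}}

We first construct the measure, then the two positive operators, and
finally the kernels. Let $\tau=(\tau_1,\tau_2)$ be the variable on
$\T^2$, and set
\[
h=\frac{1+f}{1-f}, \qquad
k_z(\tau)=\frac{1}{(\tau_1-z_1)(\tau_2-z_2)} \quad (z\in\D^2).
\]

\begin{lemma} \label{measurelem}
There is a finite positive measure $\mu$ on $\T^2$ such that
\begin{equation} \label{moments}
\int \tau_1^m\tau_2^n \, d\mu = 0 \qquad \text{whenever } mn<0,
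\end{equation}
and, for $z,\zeta\in\D^2$,
\begin{equation} \label{gram}
(1-z_1\bar{\zeta}_1)(1-z_2\bar{\zeta}_2)\int k_z\overline{k_\zeta}\,d\mu
= \frac{h(z)+\overline{h(\zeta)}}{2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma$ be normalized Lebesgue measure on $\T^2$. For $0<r<1$ the
measure $d\mu_r=\re h(r\tau)\,d\sigma$ is positive with mass $\re h(0)$.
It satisfies \eqref{moments}, because $h(r\tau)$ is a power series in
$\tau_1,\tau_2$. Cauchy's formula gives
\[
\int k_z\overline{k_\zeta}\,h(r\tau)\,d\sigma
= \frac{h(rz)}{(1-z_1\bar{\zeta}_1)(1-z_2\bar{\zeta}_2)}.
\]
Interchange $z$ and $\zeta$, conjugate, and average the two equations.
This is \eqref{gram} for $\mu_r$, with $h(rz),h(r\zeta)$ in place of
$h(z),h(\zeta)$. Take $\mu$ to be a weak-$*$ limit of $\mu_r$ along a
sequence $r\nearrow 1$.
\end{proof}

From now on we work in $L^2(\mu)$, with $\ip{u}{v}=\int u\bar{v}\,d\mu$.
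We also write $\tau_j$ for the unitary operator of multiplication by
$\tau_j$, and we always take $\{i,j\}=\{1,2\}$. Define
\[
M_1=\cspan\{\tau_1^m\tau_2^n : m\geq 0>n\}, \qquad
M_2=\cspan\{\tau_1^m\tau_2^n : n\geq 0>m\}.
\]
By \eqref{moments}, $M_1\perp M_2$. The map
$Ju=\overline{\tau_1\tau_2u}$ sends $\tau_1^m\tau_2^n$ to
$\tau_1^{-1-m}\tau_2^{-1-n}$, so it interchanges $M_1$ and $M_2$. It
gives the bilinear form
\[
[u,v]=\ip{u}{Jv}=\int \tau_1\tau_2\,uv\,d\mu.
\]
Let $P_j$ be the orthogonal projection onto $M_j$, and put
\[
T_j=\tfrac12(I-P_j+P_i), \qquad D_j=T_j-\bar{\tau}_jT_j\tau_j.
\]
The $T_j$ are self-adjoint, and since $M_1 \perp M_2$,
\begin{equation} \label{Tfacts}
T_1+T_2=I, \qquad T_j=0 \text{ on } M_j, \qquad T_j=I \text{ on } M_i.
\end{equation}

\begin{lemma} \label{poslem}
We have $D_j\geq 0$, and for $u,v\in L^2(\mu)$,
\[
|[\tau_jD_ju,v]|^2\leq \ip{D_ju}{u}\ip{D_jv}{v}.
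\]
\end{lemma}

\begin{proof}
A look at the monomials shows $M_j\subset\bar{\tau}_jM_j$ and
$\bar{\tau}_jM_i\subset M_i$. Therefore
\[
2D_j=(\bar{\tau}_jP_j\tau_j-P_j)+(P_i-\bar{\tau}_jP_i\tau_j)
\]
is the sum of the orthogonal projections onto
$\bar{\tau}_jM_j\ominus M_j$ and $M_i\ominus\bar{\tau}_jM_i$. In
particular, $D_j\geq 0$.

The map $C=\bar{\tau}_jJ$ is a conjugate-linear isometric involution.
It interchanges $\bar{\tau}_jM_j$ with $M_i$, and $M_j$ with
$\bar{\tau}_jM_i$. So it interchanges the ranges of these two
projections, and hence $\ip{D_jCv}{Cv}=\ip{D_jv}{v}$. Since
$[\tau_jD_ju,v]=\ip{D_ju}{Cv}$, the inequality is Cauchy-Schwarz for
the positive form $\ip{D_j\,\cdot}{\cdot}$.
\end{proof}

We can now define the kernels. With $u_z=(1-f(z))k_z$, let
\begin{equation} \label{kernels}
K_i(z,\zeta)=\ip{D_ju_z}{u_\zeta}, \qquad
L_i(z,\zeta)=[\tau_jD_ju_z,u_\zeta].
\end{equation}
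(Note the change of index.) By Lemma \ref{poslem}, $K_i$ is positive
semi-definite and \eqref{bound} holds. The function $L_i$ is
holomorphic, because $z\mapsto u_z$ is a holomorphic map into
$L^2(\mu)$ and $[\cdot,\cdot]$ is bounded and bilinear.

Both remaining identities come from the observation that
\begin{equation} \label{key}
(\tau_j-z_j)k_z=\frac{1}{\tau_i-z_i}
=\sum_{n\geq 0}z_i^n\tau_i^{-n-1}\in M_j.
\end{equation}
By \eqref{Tfacts}, it implies
\begin{equation} \label{eigen}
T_j\tau_jk_z=z_jT_jk_z.
\end{equation}

\begin{proof}[Proof of \eqref{agler}]
As $T_j$ is self-adjoint, we may apply \eqref{eigen} at both $z$ and
$\zeta$:
\[
\ip{D_jk_z}{k_\zeta}
=\ip{T_jk_z}{k_\zeta}-\ip{T_j\tau_jk_z}{\tau_jk_\zeta}
=(1-z_j\bar{\zeta}_j)\ip{T_jk_z}{k_\zeta}.
\]
Multiply by $1-z_i\bar{\zeta}_i$ and sum over $j$. By $T_1+T_2=I$ and
\eqref{gram},
\[
\sum_{j=1}^2(1-z_i\bar{\zeta}_i)\ip{D_jk_z}{k_\zeta}
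=\frac{h(z)+\overline{h(\zeta)}}{2}
=\frac{1-f(z)\overline{f(\zeta)}}{(1-f(z))(1-\overline{f(\zeta)})}.
\]
Clearing the denominator gives \eqref{agler}.
\end{proof}

\begin{proof}[Proof of \eqref{difference}]
Put $\delta_j=z_j-\zeta_j$. By \eqref{eigen},
$\tau_jD_jk_z=(\tau_j-z_j)T_jk_z$, so
\[
[\tau_jD_jk_z,k_\zeta]
=[T_jk_z,(\tau_j-\zeta_j)k_\zeta]-\delta_j[T_jk_z,k_\zeta].
\]
The $T_j$ in the first term on the right can be dropped. Indeed, by
\eqref{key} the vector $J((\tau_j-\zeta_j)k_\zeta)$ lies in $M_i$,
where the self-adjoint operator $T_j$ is the identity. Now multiply by
$\delta_i$ and sum over $j$. Using $T_1+T_2=I$ again, we get
\[
\sum_{j=1}^2\delta_i[\tau_jD_jk_z,k_\zeta]=[k_z,qk_\zeta],
\]
where
\[
q=\delta_2(\tau_1-\zeta_1)+\delta_1(\tau_2-\zeta_2)-\delta_1\delta_2
=\frac{1}{k_\zeta}-\frac{1}{k_z}.
\]
Since $\overline{k_0}=\tau_1\tau_2$, formula \eqref{gram} with second
point $0$ shows that
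\[
[k_z,qk_\zeta]=\ip{k_z-k_\zeta}{k_0}=\frac{h(z)-h(\zeta)}{2}
=\frac{f(z)-f(\zeta)}{(1-f(z))(1-f(\zeta))}.
\]
Clearing the denominator gives \eqref{difference}, and Theorem
\ref{mainthm} is proved.
\end{proof}

\section{An example}

Take $f(z)=z_1z_2$. Then $\mu$ is normalized arc length on the circle
$\{(t,\bar{t}) : t\in\T\}$. The space $M_1$ is spanned by the positive
powers of $t$, and $M_2$ by the negative powers. The operators $2D_1$
and $2D_2$ project onto the spans of $\{1,\bar{t}\}$ and $\{1,t\}$
respectively, and
\[
u_z=1+\sum_{n\geq 1}(z_1^n\bar{t}^{\,n}+z_2^nt^n).
\]
So \eqref{kernels} becomes
\[
K_i(z,\zeta)=\frac{1+z_j\bar{\zeta}_j}{2}, \qquad
L_i(z,\zeta)=\frac{z_j+\zeta_j}{2}.
\]

This example shows why $T_j$ is defined by an average. For any $f$, the
choice $T_1=I-P_1$, $T_2=P_1$ already proves \eqref{agler} by the same
calculation, with no need for $J$. For $f=z_1z_2$, however, that choice
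gives $K_1=z_2\bar{\zeta}_2$ and $K_2=1$. Since \eqref{difference}
forces $L_1(z,z)=z_2$, the bound \eqref{bound} would then fail for
$0<|z_2|<1$.

\begin{thebibliography}{99}

\bibitem[Agler, 1990]{Ag90}
Agler, J. (1990). On the representation of certain holomorphic
functions defined on a polydisc. In \emph{Topics in operator theory:
Ernst D. Hellinger memorial volume}, Oper. Theory Adv. Appl. 48, pages
47--66. Birkh\"auser, Basel.

\bibitem[Ball and Bolotnikov, 2012]{BB12}
Ball, J.~A. and Bolotnikov, V. (2012). Canonical transfer-function
realization for Schur-Agler-class functions of the polydisk. In
\emph{A panorama of modern operator theory and related topics}, Oper.
Theory Adv. Appl. 218. Birkh\"auser, Basel.

\bibitem[Ball et al., 2005]{BSV05}
Ball, J.~A., Sadosky, C., and Vinnikov, V. (2005). Scattering systems
with several evolutions and multidimensional input/state/output
systems. \emph{Integral Equations Operator Theory}, 52:323--393.

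\bibitem[Ball and Trent, 1998]{BT98}
Ball, J.~A. and Trent, T.~T. (1998). Unitary colligations, reproducing
kernel Hilbert spaces, and Nevanlinna-Pick interpolation in several
variables. \emph{J. Funct. Anal.}, 157:1--61.

\bibitem[Bickel, 2012]{Bi12}
Bickel, K. (2012). Fundamental Agler decompositions. \emph{Integral
Equations Operator Theory}, 74:233--257. arXiv:1206.0283.

\bibitem[Bickel and Knese, 2016]{BK16}
Bickel, K. and Knese, G. (2016). Canonical Agler decompositions and
transfer function realizations. \emph{Trans. Amer. Math. Soc.},
368:6293--6324. arXiv:1312.0177.

\bibitem[Doubtsov, 2020]{Do20}
Doubtsov, E. (2020). Clark measures on the torus. \emph{Proc. Amer.
Math. Soc.}, 148:2009--2017. arXiv:1909.01944.

\bibitem[Geronimo and Woerdeman, 2004]{GW04}
Geronimo, J.~S. and Woerdeman, H.~J. (2004). Positive extensions,
Fej\'er-Riesz factorization and autoregressive filters in two
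variables. \emph{Ann. of Math. (2)}, 160:839--906.

\bibitem[Knese, 2010]{Kn10}
Knese, G. (2010). A refined Agler decomposition and geometric
applications. arXiv:1009.4922.

\bibitem[Knese, 2021]{Kn21}
Knese, G. (2021). Kummert's approach to realization on the bidisk.
\emph{Indiana Univ. Math. J.}, 70. arXiv:1907.13191.

\bibitem[Kor\'anyi and Puk\'anszky, 1963]{KP63}
Kor\'anyi, A. and Puk\'anszky, L. (1963). Holomorphic functions with
positive real part on polycylinders. \emph{Trans. Amer. Math. Soc.},
108:449--456.

\bibitem[Rudin, 1969]{Ru69}
Rudin, W. (1969). \emph{Function theory in polydiscs}. W.~A. Benjamin,
New York.

\end{thebibliography}

\end{document}
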